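\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short proof of the power-law hypothesis for undirected PageRank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{power-law hypothesis} predicts that PageRank and degree have the same tail exponent. Henning, van der Hofstad and Litvak proved that in an undirected graph no vertex has a graph-normalized PageRank larger than its degree. With matching lower bounds, they deduced the hypothesis for the configuration model and the preferential attachment model.
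We prove their upper bound in three lines, by reading the PageRank equation at a single vertex. No matrix inverse, series or random walk is needed.
We also prove both lower bounds, with constants at least as good, by applying Chebyshev's inequality in the finite graphs. This replaces the analysis of local weak limits.
\end{abstract}

\noindent\textbf{Mathematics Subject Classifications (2020).} 05C80 (primary); 60G42 (secondary)\\
\textbf{Key words.} PageRank, power law, maximum principle, preferential attachment.

\section{Introduction and Results}
\subsection{Introduction}
PageRank \cite{BP} gives a high score to a vertex that receives links from other high-scoring vertices. In many scale-free networks these scores appear to follow a power law with the exponent of the in-degrees, and the \emph{power-law hypothesis} asserts that this is the rule. For directed graphs the answer depends on the model. The hypothesis is true for the configuration model \cite{CLO} and false for preferential attachment \cite{BO}.

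The undirected case was treated by Henning, van der Hofstad and Litvak \cite{HHL}. Their main theorem \cite[Theorem 1.1]{HHL} bounds PageRank by the degree in every undirected graph. They also give a criterion on the local weak limit that yields a lower bound on the tail. Verifying it for unimodular branching processes and for the P\'olya point tree, they obtain the hypothesis for the two undirected models \cite[Theorems 2.8 and 2.9]{HHL}. A recent extension to multi-type preferential attachment \cite{BHHL} quotes the same upper bound and takes its lower bound from a directed local limit.

\paragraph{Main contribution.}
We give a simpler proof of the main theorem of \cite{HHL} (Theorem \ref{thm:upper}). It rests on one observation: \emph{a vertex with the largest PageRank per edge has PageRank at most one.} The proof is complete in Section \ref{sec:upper}, where we also compare it with the earlier arguments.

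Section \ref{sec:appl} simplifies the two applications as well. The configuration model needs one variance estimate (Theorem \ref{thm:CM}). For preferential attachment (Theorem \ref{thm:PA}), we look only at the last period of time during which large degrees double. Section \ref{sec:disc} discusses directed graphs.

\subsection{Basic notions}
\paragraph{Definitions.}
Let $G$ be an undirected graph on $[n]=\{1,\dots,n\}$, where multiple edges and loops are allowed. Write $a_{ij}=a_{ji}$ for the number of edges between $i$ and $j$, with loops counted twice, and $d_i=\sum_j a_{ji}$ for the degree of $i$. As in \cite{HHL}, all degrees are assumed to be at least $1$. The smallest and largest degree are $d_{\min}$ and $d_{\max}$. For a sequence of random graphs $G_n$ on $[n]$, we let $\phi_n$ be an independent uniform vertex and $D_n$ its degree in $G_n$.

\paragraph{The PageRank equation.}
Fix a damping factor $c\in(0,1)$. The \textbf{graph-normalized PageRank} $(R_i)_{i\in[n]}$ is the solution of
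\begin{equation}\label{eq:PR}
R_i=1-c+c\sum_{j\in[n]}a_{ji}\frac{R_j}{d_j},\qquad i\in[n].
\end{equation}

\subsection{Results}
\subsubsection{Upper bound on PageRank}\label{sec:upper}

\begin{thm}[Degree bound; {\cite[Theorem 1.1]{HHL}}]\label{thm:upper}
In every finite undirected graph without isolated vertices,
\[
R_j\le \frac{d_j}{d_{\min}}\le d_j\qquad\text{for all }j\in[n].
\]
\end{thm}

\begin{proof}
Choose $i$ to maximize $R_i/d_i$. By \eqref{eq:PR},
\begin{equation}\label{eq:max}
R_i\le 1-c+c\sum_{j}a_{ji}\frac{R_i}{d_i}=1-c+cR_i,
\end{equation}
so $R_i\le1$. Hence $R_j/d_j\le R_i/d_i\le 1/d_{\min}$ for every $j$.
\end{proof}

\begin{rk}[Relation to earlier proofs]
Let $\boldsymbol P=(a_{ij}/d_i)_{i,j}$. The proof in \cite{HHL} derives a transposed linear system for the ratios $R_i/d_i$, inverts $\boldsymbol I-c\boldsymbol P$, and bounds the Neumann series of the inverse.

Two other short routes are implicit in the literature. First, reversing random-walk paths shows that personalized PageRank satisfies $d_i\pi_i(j)=d_j\pi_j(i)$ \cite[Lemma 1]{LBG}. This gives the formula $R_i=d_i\sum_j\pi_i(j)/d_j$ used in \cite{WW,W}, so the factor $1/d_{\min}$ above is not new. Second, restarting proportionally to the degrees makes PageRank proportional to the degrees \cite{G}, and one can compare the two restart vectors using the nonnegativity of $(\boldsymbol I-c\boldsymbol P)^{-1}$.

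All three routes first establish a property of the solution operator. The proof above uses one of the $n$ equations \eqref{eq:PR} and no prior knowledge of the solution, not even its sign. The ratios $R_i/d_i$ are those of \cite{HHL}. Looking at an extremal coordinate is the classical maximum principle, familiar from harmonic functions and diagonally dominant matrices \cite{V}.
\end{rk}

\subsubsection{Lower bound on PageRank}
At a vertex $i$ that \emph{minimizes} $R_i/d_i$, the inequality in \eqref{eq:max} is reversed. Thus $R_i\ge1$, and $R_j\ge d_j/d_{\max}>0$ for all $j$. Inserting this in \eqref{eq:PR} gives $R_j\ge1-c$, and inserting once more gives
\begin{equation}\label{eq:lower}
R_i\ge c(1-c)S_i,\qquad\text{where}\quad S_i:=\sum_{j\in[n]}\frac{a_{ji}}{d_j}.
\end{equation}
This inequality is also the starting point of \cite[Proposition 1.8]{HHL}, and it appears in \cite{WW}; see \cite[Section 2.1]{W}. We depart from \cite{HHL} in how $S_i$ is estimated.

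\section{Applications}\label{sec:appl}
For any sequence of random graphs, Theorem \ref{thm:upper} gives
\begin{equation}\label{eq:UB}
\PP(R_{\phi_n}>k)\le\PP(D_n>k)\qquad\text{for all $n$ and all $k>0$}.
\end{equation}
The matching lower bound has the form
\begin{equation}\label{eq:LB}
\liminf_{k\to\infty}\liminf_{n\to\infty}\frac{\PP(R_{\phi_n}>k)}{\PP(D_n>\beta k)}\ge1.
\end{equation}
We prove \eqref{eq:LB} for each model and then pass to the limiting distribution.

\subsection{Application to the configuration model}
In the configuration model, vertex $i$ has a prescribed number $d_i\ge1$ of half-edges. Their total number $\ell=n\EE[D_n]$ is even, and they are joined by a uniform perfect matching.

\begin{thm}[Power-law hypothesis for the configuration model]\label{thm:CM}
Suppose that $\EE[D_n]\to\mu<\infty$, and let $\beta>\mu/[c(1-c)]$. Then there are $C$ and $n_0$ such that, for all $n\ge n_0$ and $k>0$,
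\[
(1-C/k)\,\PP(D_n>\beta k)\le\PP(R_{\phi_n}>k)\le\PP(D_n>k).
\]
In particular, \eqref{eq:LB} holds whenever its ratios are defined.
\end{thm}

In \cite[Theorem 2.8]{HHL}, \eqref{eq:LB} is stated for $\beta>4\mu/[c(1-c)]$.

\begin{proof}
Fix $i$ and assume $\ell\ge6$. Give each half-edge of each vertex $j$ the value $1/d_j\le1$, so that all values add up to $n$. Then $S_i=\sum_hX_h$, where $h$ runs over the half-edges of $i$ and $X_h$ is the value of the partner of $h$. This partner is uniform among the other half-edges, so
\[
\theta:=\EE[X_h]=\frac{n-1/d_i}{\ell-1}\ge\frac{n-1}{\ell}\longrightarrow\frac1\mu.
\]
Two distinct half-edges $h,h'$ of $i$ are paired together with probability $1/(\ell-1)$. Given any other partner of $h$, the partner of $h'$ is uniform among $\ell-3$ half-edges of total value at most $\theta(\ell-1)$. Therefore
\[
\EE[X_hX_{h'}]\le\frac1{\ell-1}+\theta^2\,\frac{\ell-1}{\ell-3}\le\theta^2+\frac3{\ell-3},
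\]
and $\operatorname{Var}(S_i)\le d_i+3d_i^2/(\ell-3)\le7d_i$.

Put $\gamma=1/[\beta c(1-c)]<1/\mu$ and $\varepsilon=(1/\mu-\gamma)/2$. For large $n$ we have $\theta\ge\gamma+\varepsilon$, whatever $i$ is. If $d_i>\beta k$, then \eqref{eq:lower} and Chebyshev's inequality give
\[
\PP(R_i\le k)\le\PP(S_i<\gamma d_i)\le\frac7{\varepsilon^2d_i}\le\frac7{\varepsilon^2\beta k}.
\]
Averaging over $i$ proves the lower bound. The upper bound is \eqref{eq:UB}.
\end{proof}

\subsection{Application to the preferential attachment model}
We use the same version of the model as \cite{HHL}. Fix an integer $m\ge1$ and $\delta>-m$, and set $\tau=3+\delta/m$. The \textbf{weight} $w_j$ of a vertex is its current degree plus $\delta$. The graph $G_2$ has two vertices joined by $m$ edges. To obtain $G_{t+1}$ from $G_t$, vertex $t+1$ places $m$ edges one at a time, and the weights are updated after each edge. When $l$ of them have been placed, the next one hits $j\in[t]$ with probability $w_j/W$, where
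\begin{equation}\label{eq:W}
W=2m(t-1)+l+\delta t=m(\tau-1)t+O(1).
\end{equation}

\begin{thm}[Power-law hypothesis for preferential attachment]\label{thm:PA}
In this model \eqref{eq:UB} holds, and \eqref{eq:LB} holds for every $\beta>2(2m+\delta)/[c(1-c)]$.
\end{thm}

In \cite[Theorem 2.9]{HHL}, the condition is $\beta>2\lceil2m+\delta\rceil/[c(1-c)]$.

We need the classical power law for the degrees (see \cite{BRST} and \cite[Chapter 8]{H1}): $D_n$ converges in distribution to a variable $D$ such that, for some $A>0$,
\begin{equation}\label{eq:deg}
\PP(D>y)\sim Ay^{-(\tau-1)}\qquad\text{as }y\to\infty.
\end{equation}
Since versions of the model differ, we recall the standard derivation. By \eqref{eq:W}, for fixed $k\ge m$ the expected number $N_k(t)$ of vertices of degree $k$ in $G_t$ satisfies
\[
N_k(t+1)=N_k(t)+\frac{(k-1+\delta)N_{k-1}(t)-(k+\delta)N_k(t)}{(\tau-1)t}+\mathbf 1_{\{k=m\}}+O(1/t),
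\]
with $N_{m-1}=0$. If $x_{t+1}=(1-b/t)x_t+y_t$ with $b>0$ and $y_t\to y$, then $x_t/t\to y/(1+b)$ \cite[Lemma 3.1]{CL}. By induction on $k$, it follows that $N_k(t)/t\to p_k>0$, with $p_k/p_{k-1}=(k-1+\delta)/(k-1+\delta+\tau)$ for $k>m$. So $p_k$ is a constant multiple of $\Gamma(k+\delta)/\Gamma(k+\delta+\tau)\sim k^{-\tau}$. The $p_k$ sum to one because $\EE[D_n]\le2m$, and \eqref{eq:deg} follows.

Now set
\[
\rho=2^{-(\tau-1)},\qquad r=\lfloor\rho n\rfloor.
\]
The idea is that expected weights double between times $r$ and $n$. A vertex of large weight $x$ thus gains about $x$ edges. Each new neighbor starts with weight $m+\delta$ and has less time to grow, so their average final degree is at most about $2(m+\delta)-\delta=2m+\delta$. The following lemma makes this precise.

\begin{lemma}[The last doubling period]\label{lem:double}
For $0<\gamma<1/(2m+\delta)$ there are $C$ and $n_0$ with the following property. If $n\ge n_0$ and $i\in[r]$ has weight $x$ in $G_r$, then $S_i$, computed in $G_n$, satisfies
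\[
\PP(S_i\ge\gamma x\mid G_r)\ge1-C/x.
\]
\end{lemma}

\begin{proof}
We condition on $G_r$ throughout. Implicit constants depend only on $m$ and $\delta$. Number the remaining edges $s=1,\dots,N$. Let $\mathcal F_s$ be the history up to and including edge $s$, and let $W_s$ be the deterministic denominator \eqref{eq:W} for that edge. Put $g_s=\prod_{u=s+1}^N(1+1/W_u)$ and $g=g_0$. Then $1=g_N\le g_s\le g$, and
\[
\log g=\sum_{t=r}^{n-1}\Big(\frac1{(\tau-1)t}+O(t^{-2})\Big)\longrightarrow\log2.
\]

Consider an adapted process $V_s=V_{s-1}+\xi_s+I_s$ with
\[
V_0\ge0,\qquad I_s\ge0,\qquad0\le\xi_s\le m,\qquad\EE[\xi_s\mid\mathcal F_{s-1}]=V_{s-1}/W_s.
\]
We have $g_sV_s-g_{s-1}V_{s-1}=g_sI_s+g_s(\xi_s-V_{s-1}/W_s)$, and the last term is a martingale difference. Summing over $s$ gives
\begin{equation}\label{eq:mart}
V_N=gV_0+\sum_sg_sI_s+M,\qquad\EE[M]=0,\qquad
\EE[M^2]\le g^2\sum_s\EE[\xi_s^2]\le mg^2\,\EE[V_N].
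\end{equation}
We use this twice.

First let $V_s$ be the weight of $i$. Here $\xi_s$ indicates that edge $s$ hits $i$, and $I_s=0$. By \eqref{eq:mart}, the number $X=\sum_{j>r}a_{ji}=V_N-x$ of new edges at $i$ satisfies
\[
X=(g-1)x+M_1,\qquad\EE[M_1]=0,\qquad\EE[M_1^2]=O(x).
\]

Next let $V_s=\sum_ja_{ji}w_j$, summed over the vertices $j>r$ that have already placed all their $m$ edges. For these vertices $a_{ji}\le m$ no longer changes, and they are exactly the vertices $j>r$ that the next edge can hit. Here $\xi_s=a_{ji}$ if edge $s$ hits $j>r$, and $I_s=(m+\delta)a_{j'i}$ if edge $s$ is the last one placed by $j'$. Each is zero otherwise. Since $V_0=0$ and $\sum_sI_s=(m+\delta)X$, \eqref{eq:mart} gives $V_N\le g(m+\delta)X+M_2$ with $\EE[M_2]=0$. Hence $\EE[V_N]=O(x)$, and so $\EE[M_2^2]=O(x)$. In terms of the degrees in $G_n$,
\[
T:=\sum_{j>r}a_{ji}d_j=V_N-\delta X\le\big(g(m+\delta)-\delta\big)X+M_2.
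\]

Fix a small $\varepsilon>0$, and take $n$ so large that $|g-2|\le\varepsilon$. By Chebyshev's inequality, $|M_1|,|M_2|\le\varepsilon x$ with probability $1-O(1/(\varepsilon^2x))$. On this event $X=(1+O(\varepsilon))x$ and $T\le(2m+\delta+O(\varepsilon))x$. The Cauchy--Schwarz inequality then yields
\[
S_i\ge\sum_{j>r}\frac{a_{ji}}{d_j}\ge\frac{X^2}{T}\ge\frac{1-O(\varepsilon)}{2m+\delta}\,x,
\]
which is at least $\gamma x$ if $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PA}]
Only \eqref{eq:LB} remains. Choose $\gamma<1/(2m+\delta)$ with $c(1-c)\gamma\beta/2>1$. For large $k$, a vertex of degree greater than $\beta k/2$ in $G_r$ has a weight $x$ with $c(1-c)\gamma x>k$. By \eqref{eq:lower} and Lemma \ref{lem:double}, for such $k$ and all $n\ge n_0$,
\[
\PP(R_{\phi_n}>k)\ge\big(1-O(1/k)\big)\,\frac rn\,\PP(D_r>\beta k/2).
\]
Divide by $\PP(D_n>\beta k)$ and let $n\to\infty$. The lower bound becomes
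\[
\big(1-O(1/k)\big)\,\rho\,\frac{\PP(D>\beta k/2)}{\PP(D>\beta k)},
\]
which tends to $\rho\,2^{\tau-1}=1$ as $k\to\infty$, by \eqref{eq:deg}.
\end{proof}

\begin{rk}[Relation to earlier work]
Keeping only neighbors younger than $i$ follows \cite{HHL,BHHL}. Normalizing weights by products such as $g_s$ is the usual martingale method for these models \cite[Chapter 8]{H1}. Wang and Wei \cite{WW} apply Cauchy--Schwarz to $S_i$ to obtain a deterministic bound. The additional step here is the restriction to the last doubling period. It keeps the mean degree of the selected neighbors bounded, so that neither their independence nor their distribution has to be determined.
\end{rk}

\subsection{The limiting PageRank distribution}
The last assertions of \cite[Theorems 2.8 and 2.9]{HHL} concern the limit of $R_{\phi_n}$.

\begin{cor}[Power-law bounds in the limit]\label{cor:limit}
Consider either the preferential attachment model, or the setting of Theorem \ref{thm:CM} with $D_n\to D$ in distribution and $\PP(D>k)=\mathcal L(k)k^{-(\tau-1)}$ for a slowly varying $\mathcal L$ and some $\tau>1$. Let $R_\phi$ be any subsequential limit in distribution of $R_{\phi_n}$. Then there is $\underline a>0$ such that
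\[
\underline a\,\PP(D>k)\le\PP(R_\phi>k)\le\PP(D>k)\qquad\text{for all }k>0.
\]
\end{cor}

\begin{proof}
Degrees are integers, so $\PP(D_n>k)\to\PP(D>k)$ for every $k$. The upper bound follows from \eqref{eq:UB} and the portmanteau theorem. The same theorem and \eqref{eq:LB} give, as $k\to\infty$,
\[
\PP(R_\phi>k)\ge\PP(R_\phi\ge2k)\ge(1-o(1))\PP(D>2\beta k)\sim(2\beta)^{-(\tau-1)}\PP(D>k).
\]
This proves the lower bound for all $k\ge k_0$, for some $k_0$. For $k<k_0$, use $\PP(R_\phi>k)\ge\PP(R_\phi>k_0)>0$.
\end{proof}

Under local weak convergence, $R_{\phi_n}$ converges in distribution to the PageRank at the root of the limit graph \cite[Theorem 2.1]{GHL}, and both models converge locally \cite{BBCS,H2}. So $R_\phi$ is the variable studied in \cite{HHL}. These results serve only to identify the limit, and none of our estimates uses them.

\section{Discussion and open problems}\label{sec:disc}
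\subsection{Extension to the directed setting}
In a directed graph, let $a_{ji}$ count the edges from $j$ to $i$, and replace $d_j$ in \eqref{eq:PR} by the out-degree $d_j^+\ge1$. Suppose that the in-degrees satisfy $d_i^-\le Kd_i^+$ with $cK<1$. PageRank is nonnegative, so at a maximizer of $R_i/d_i^+$ the inequality \eqref{eq:max} becomes $R_i\le1-c+cKR_i$. Consequently,
\[
R_j\le\frac{1-c}{1-cK}\cdot\frac{d_j^+}{d_{\min}^+}\qquad\text{for all }j.
\]
With $K=1$, this extends Theorem \ref{thm:upper} to Eulerian digraphs.

A different bound, $R_j\le Kd_j^-/d^-_{\min}$ whenever $K=\max_id_i^-/d_i^+<d^-_{\min}/c$, is stated in \cite[Theorem 4.1]{HHL} (arXiv version). It does not hold in that generality. Take two complete binary trees of depth $L$, direct their edges towards the roots, and add an edge from each root to every leaf of both trees. All in-degrees are $2$ and $K=2$, so the bound would read $R_j\le2$. But each root has PageRank at least $(1-c)\sum_{h=0}^L(2c)^h$, which is unbounded in $L$ for $c\ge1/2$. The undirected results of \cite{HHL} are unaffected.

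\subsection{Conclusion and outlook}
The degree bound needs only the PageRank equation at one vertex, and the two lower bounds need only first and second moments. Some input from the model is unavoidable for the latter, as the counterexample in \cite[Section 3]{HHL} shows. Like \cite{HHL}, we do not determine whether $\PP(R_\phi>k)/\PP(D>k)$ converges, or to what value. That would require control of the terms discarded in \eqref{eq:lower}.

\end{document}
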